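# RANK AND FREE SUBGROUPS OF RANDOM GROUPS WITH RELATORS OF FIXED LENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** For random groups in the triangular, square and general $\ell$-angular models we determine, up to logarithmic factors, the minimal number of generators and the minimal rank of a non-free subgroup. The results hold at every density $1/\ell<d<1/2$.

## 1. Introduction

Finding the *rank* $\operatorname{rk}(G)$ of a group, that is, the least size of a generating set, is an old problem of combinatorial group theory, and the difficulty lies in the lower bounds. Grushko's theorem deals with free products, and homology deals with groups that have few relations. A different source of lower bounds was found by Arzhantseva and Olshanskii [2]. They proved that a generic group with $m$ generators and a fixed number of long relators has rank $m$, because all its subgroups of smaller rank are free. This persists in Gromov's density model at sufficiently small densities [14, 22], while Tsai [23] showed that at larger densities a proper subset of the generators can generate the group. Ollivier's list of open problems on the density model [19, Chapter IV] asks for the rank of a random group, and whether the density can be recovered from the group.

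In this paper we treat these questions for the other standard family of random groups, where the relators have fixed length and the number of generators grows.

**Definition 1.1.** Fix an integer $\ell\ge3$ and a density $d$. Let $A$ be an alphabet of $n$ generators. Put each cyclically reduced word of length $\ell$ into $R$ independently with probability $p$, where $p\,n^{\ell(1-d)}$ stays between two positive constants. Then $G=\langle A\mid R\rangle$ is a *random group in the $\ell$-angular model at density $d$*. A property holds *a.a.s.* if its probability tends to $1$ as $n\to\infty$.

Our results also hold if $R$ is a uniformly chosen set of $\lfloor(2n-1)^{\ell d}\rfloor$ words; see Remark 3.6. The case $\ell=3$ is Żuk's triangular model, in which $G$ a.a.s. has property (T) for $d>1/3$ [24, 16]. The case $\ell=4$ is the square model [17]. Ashcroft and Roney-Dougal [3], extending earlier work on these two cases [1, 17, 24], proved that $G$ is a.a.s. free for $d<1/\ell$, hyperbolic but not free for $1/\ell<d<1/2$, and of order at most two for $d>1/2$. We therefore assume throughout that $1/\ell<d<1/2$, and we put

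$$\alpha=\frac{\ell(1-d)-1}{\ell-2},\qquad \beta=2\alpha-1=\frac{\ell(1-2d)}{\ell-2}.$$

Thus $1/2<\alpha<1$ and $0<\beta<\alpha$. In the triangular model $\alpha=2-3d$ and $\beta=3-6d$.

**Theorem A.** *There is a constant $C$ such that a.a.s.*
$$\frac{n^{\alpha}}{(\log n)^C}\le \operatorname{rk}(G)\le Cn^{\alpha}.$$
*Moreover, a.a.s. every subgroup generated by at most $n^\alpha/(\log n)^C$ elements has infinite index in $G$.*

The upper bound is elementary. We know of no earlier lower bound in this range of densities that tends to infinity with $n$. There are general theorems forcing a $k$-generated subgroup of a hyperbolic group to be free [4, 15], but they require its elements to be long compared with the hyperbolicity constant, by a factor growing with $k$. They cannot be applied to all subgroups of $G$, whose generators have length one. Nevertheless subgroups of polynomially large rank are free.

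**Theorem B.** *There is a constant $C$ such that a.a.s. the following hold:*

1. *Every subgroup of $G$ generated by at most $n^\beta/C$ elements is free.*
2. *Some subset of $A$ with at most $Cn^\beta\log n$ elements generates a non-free subgroup.*

So non-free subgroups appear long before generating sets do. Taking $\ell=3$ and $d$ close to $1/3$ gives hyperbolic Kazhdan groups with $n$ generators, and hyperbolicity constant independent of $n$, in which all subgroups of rank at most $n^{1-\eta}$ are free. Here $\eta>0$ is as small as we please.

The lower bounds in both theorems come from a description of all subgroups of small rank. For $S\subseteq A$ let $R_S$ be the set of relators that involve only generators from $S$.

**Theorem C.** *There is a constant $C$ such that a.a.s. the following holds for every $k\le n^\alpha/(\log n)^C$ and every $k$-generated subgroup $H\le G$. There is a set $S\subseteq A$ with $|S|\le k(\log n)^{11}$ such that:*

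1. *The subgroup $\langle S\rangle$ is quasiconvex and has the presentation $\langle S\mid R_S\rangle$.*
2. *$H$ is the free product of a free group and finitely many subgroups, each conjugate into $\langle S\rangle$.*

Write $\operatorname{fr}(G)$ for the least rank of a non-free subgroup of $G$, and $\chi(G)$ for the Euler characteristic.

**Corollary D.** *In probability,*
$$\frac{\log\operatorname{fr}(G)}{\log\operatorname{rk}(G)}\to 2-\frac1\alpha,\qquad \frac{\log\chi(G)}{\log\operatorname{rk}(G)}\to\frac{\ell d}{\alpha},$$
*and these limits determine $\ell$ and $d$. Hence random groups with different parameters $(\ell,d)$ are a.a.s. non-isomorphic, however their numbers of generators tend to infinity.*

We do not determine the correct powers of $\log n$ in Theorems A and B. Our results also say nothing about the density model with a fixed number of generators.

The proof runs as follows. A first moment argument shows that any set of somewhat fewer than $n^\alpha$ generators lies in a slightly larger set which is *closed*, in the sense that no small family of outside relators is attached to it too densely. This resembles closure with respect to a predimension [9]. A closed set generates a quasiconvex subgroup $P$, with good control of the constants. Given $H$, we represent it by a shortest labeled graph, which has at most $3k$ edges. We then enlarge $P$ until the label of every edge either lies in $P$ or is very far from doing so. The idea of absorbing short elements into quasiconvex subgroups is due to Kapovich and Weidmann [15]. Here it is applied to generators from $A$, so that its total cost is nearly linear in $k$. Minimality of the graph prevents the remaining edges from cancelling, and $H$ splits along them.

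## 2. Labeled graphs and hyperbolic geometry

**Convention 2.1.** In this section $G$ is any group with a finite generating set $A$. We write $|g|$ for word length, $\operatorname{dist}$ for distance in the Cayley graph, and $(x\cdot y)_z$ for the Gromov product. The *stable length* of $g$ is $\tau(g)=\lim_j|g^j|/j$. A group is *$k$-generated* if its rank is at most $k$.

**Definition 2.2.** A *$G$-graph* is a finite connected graph $\Gamma$ in which each oriented edge $e$ has a label $\mu(e)\in G$, with $\mu(\bar e)=\mu(e)^{-1}$. Paths are labeled by products. The labels of the closed paths at a vertex form the subgroup *represented* by $\Gamma$, which is well defined up to conjugacy. The *length* of $\Gamma$ is the sum of $|\mu(e)|$ over the unoriented edges.

Let $H$ be $k$-generated, where $k\ge1$. Among the $G$-graphs with first Betti number at most $k$ that represent $H$, choose one of least length and, subject to this, with fewest edges. We call it a *minimal graph* for $H$. We fix a geodesic word for each edge, compatibly with reversal. An edge may then be subdivided between any two letters of its word without changing the length of the graph.

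The next lemma is the exchange argument of Arzhantseva and Olshanskii [2], in the form for edges labeled by words given by Kapovich and Schupp [13, Section 2].

**Lemma 2.3.** *A minimal graph $\Gamma$ has at most $3k$ edges. Suppose that $s\pi$ is a path in a subdivision of $\Gamma$, where $s$ is an edge and $\pi$ uses neither $s$ nor $\bar s$. Then $|\mu(s\pi)|\ge|\mu(s)|$.*

*Proof.* A vertex of degree one can be deleted, and a vertex of degree two can be suppressed unless $\Gamma$ is a single loop. So either $\Gamma$ has at most one edge, or all degrees are at least three and $\Gamma$ has at most $3k-3$ edges.

For the second statement, add an edge $e$ with the same endpoints and label as $s\pi$, and delete $s$. The path $e\bar\pi$ can be used in place of $s$. Thus the new graph is connected, has the same Betti number and represents the same subgroup. Minimality gives $|\mu(e)|\ge|\mu(s)|$. $\square$

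For the rest of this section suppose that the Cayley graph is hyperbolic. Let $\delta\ge1$ be an integer such that geodesic triangles are $\delta$-slim and
$$(x\cdot z)_w\ge\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta$$
for all points. We use the following form of the Morse lemma.

**Proposition 2.4** ([8, Theorem 1.1]). *Let $\lambda\ge1$. Suppose that every subpath of an edge-path $\gamma$ has length at most $\lambda$ times the distance between its endpoints. Then $\gamma$ is at Hausdorff distance at most $92\lambda^2(\delta+2)$ from any geodesic with the same endpoints.*

The remaining facts are standard. We include proofs because the constants must not depend on $|A|$.

**Lemma 2.5.**

1. *If $(x_{i-1}\cdot x_{i+1})_{x_i}\le\kappa$ for $0<i<r$ and $\operatorname{dist}(x_{i-1},x_i)\ge2\kappa+2\delta+1$ for $0<i\le r$, then $\operatorname{dist}(x_0,x_r)\ge r$.*
2. *If $g$ is shortest in its conjugacy class and $|g|\ge6\delta+3$, then $\tau(g)\ge1$.*

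*Proof.* (1) We show by induction that $(x_0\cdot x_{i+1})_{x_i}\le\kappa+\delta$. This is clear for $i=0$. The statement for $i-1$ gives $(x_0\cdot x_{i-1})_{x_i}>\kappa+\delta$, and the statement for $i$ follows from
$$\kappa\ge\min\{(x_{i-1}\cdot x_0)_{x_i},(x_0\cdot x_{i+1})_{x_i}\}-\delta.$$
Hence $\operatorname{dist}(x_0,x_{i+1})\ge\operatorname{dist}(x_0,x_i)+1$.

(2) Put $t=2\delta+1$ and suppose that $(g^{-1}\cdot g)_1>t$. Let $x$ and $gy$ be the vertices of a geodesic $[1,g]$ at distance $t$ from $1$ and from $g$ respectively. Then $(x\cdot y)_1\ge t-2\delta$, so $\operatorname{dist}(x,y)\le4\delta$. This gives $|y^{-1}gy|\le4\delta+|g|-2t<|g|$, a contradiction. Now apply (1) to $1,g,g^2,\dots$ with $\kappa=t$. $\square$

**Lemma 2.6.** *Let $Y$ be a $\sigma$-quasiconvex set of vertices.*

1. *Suppose that $z,z'$ lie on a geodesic starting in $Y$, and both are at distance more than $\sigma+\delta$ from $Y$. Then $\operatorname{dist}(z,z')\le|\operatorname{dist}(z,Y)-\operatorname{dist}(z',Y)|+2\delta$.*
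2. *Suppose that $hY=Y$ and that $J$ is a positive integer with $J\tau(h)>2\sigma+8\delta$. Then $\operatorname{dist}(x,Y)\le J\operatorname{dist}(x,hx)+\sigma+2\delta$ for every $x$.*

*Proof.* (1) Say the geodesic starts at $y$ and meets $z$ first. Let $u\in Y$ be nearest to $z'$. The point $z$ is not within $\delta$ of $[y,u]$, so it is within $\delta$ of some $w\in[u,z']$. Then
$$\operatorname{dist}(z',Y)=\operatorname{dist}(z',w)+\operatorname{dist}(w,u)\ge\operatorname{dist}(z',z)+\operatorname{dist}(z,Y)-2\delta.$$

(2) Let $u\in Y$ be nearest to $x$ and let $m$ be the midpoint of $[u,h^Ju]$. This segment has length more than $2\sigma+8\delta$, and $\operatorname{dist}(m,Y)\le\sigma$. If $m$ were within $2\delta$ of $w\in[x,u]$, then $\operatorname{dist}(w,u)=\operatorname{dist}(w,Y)\le\sigma+2\delta$, and so $\operatorname{dist}(m,u)\le\sigma+4\delta$. This is false, and the side $[h^Jx,h^Ju]$ is excluded in the same way. Hence $m$ is within $2\delta$ of $[x,h^Jx]$, a segment of length at most $J\operatorname{dist}(x,hx)$. $\square$

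## 3. Small sets of generators in a random presentation

From now on $G$ is as in Definition 1.1 and $n$ is large. Constants depend only on $\ell$, $d$ and the two bounds on $p\,n^{\ell(1-d)}$. The constant $C$ may change from line to line. We use the identities

$$\ell(1-d)=1+(\ell-2)\alpha,\qquad \ell(1-2d)=(\ell-2)\beta,\qquad \ell d=1+(1-\beta)(\ell/2-1).\tag{1}$$

**Lemma 3.1.** *There is a constant $c>0$ such that a.a.s. $|R_U|<2|U|/\ell$ for every nonempty $U\subseteq A$ with $|U|\le cn^\beta$. In that event:*

1. *No relator is a proper power, and distinct relators involve different sets of generators.*
2. *The group $\langle S\mid R_S\rangle$ is free whenever $|S|\le cn^\beta$.*

*Proof.* Let $v\le n^\beta$ and $t=\lceil2v/\ell\rceil$. Since $(\ell-1)\beta<\ell(1-d)$, we have $v^{\ell-1}p\to0$. The probability that some $v$ generators support $t$ relators is therefore at most
$$\binom nv\binom{(2v)^\ell}{t}p^t\le\Big(\frac{en}v\Big)^v\big(Cv^{\ell-1}p\big)^{2v/\ell}\le\Big(C\,(v/n^\beta)^{(\ell-2)/\ell}\Big)^v.$$
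For small $c$ the sum over $v\le cn^\beta$ tends to zero.

A proper power involves at most $\ell/2$ generators, and any relator involves at most $\ell$. This gives (1). For (2), let $T\subseteq R_S$ be nonempty and let $U$ be the set of generators occurring in $T$. Since $\ell|T|<2|U|$, some generator occurs exactly once in $T$. So the relators of $R_S$ can be removed one at a time by Tietze transformations. $\square$

Since $\ell d>1$, the Chernoff bounds give the following.

**Lemma 3.2.** *A.a.s. each generator occurs in at most $Cn^{\ell d-1}$ relators, and at least $n^{\ell d}/C$ relators involve $\ell$ distinct generators.*

The next argument is a form of bootstrap percolation; compare [12].

**Lemma 3.3.** *A.a.s. $G$ is generated by a subset of $A$ with at most $Cn^\alpha$ elements.*

*Proof.* Put $\rho=(np)^{-1/(\ell-2)}$, which is of order $n^\alpha$, and fix $B_0\subseteq A$ of size $\lceil16\rho\rceil$. We construct disjoint sets $B_j\subseteq A\cap\langle B_0\rangle$ of size $2^j|B_0|$. Say that a generator $x\notin B_j$ is *reached* from $B_j$ if $R$ contains a word $xb_1\cdots b_{\ell-1}$ with all $b_i\in B_j$. Such an $x$ lies in $\langle B_j\rangle$. Different steps examine different words, so each step is independent of the earlier ones.

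Suppose that $|B_j|\le n/32$. At least $n/2$ generators lie outside $B_0\cup\dots\cup B_j$. They are reached independently, each with probability at least
$$\tfrac12\min\{1,p|B_j|^{\ell-1}\}\ge8|B_j|/n.$$
So, except with probability $e^{-|B_j|/2}$, at least $2|B_j|$ of them are reached, and we can choose $B_{j+1}$. Once $|B_j|>n/32$, a generator outside $B_j$ fails to be reached with probability at most $\exp(-n^{\ell d-1}/C)$. The sum of all these failure probabilities tends to zero. $\square$

We now come to closed sets. Let $\varepsilon$ denote either of the two numbers
$$\varepsilon_0=\tfrac14\min\{\beta,1-\beta\},\qquad \varepsilon_1=16(\ell+1)\frac{\log\log n}{\log n},$$
and put
$$a=\alpha-\varepsilon,\qquad K=\lceil C_1\varepsilon^{-3}\rceil.$$
The constant $C_1$ will be fixed in Section 4, and the present section is valid for any value of it. For large $n$ we have $1/\log n\le\varepsilon_1\le\varepsilon_0$ and $1/2<a<1$.

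**Definition 3.4.** Let $S\subseteq A$ and let $T\subseteq R\setminus R_S$ be nonempty. Let $\nu(T)$ be the number of distinct generators outside $S$ that occur in $T$. Let $\iota(T)$ be the total number of positions in the words of $T$ occupied by letters of $S^{\pm1}$. We call $T$ *critical* for $S$ if $|T|\le K$ and
$$\nu(T)+a\max\{\iota(T)-1,0\}\le\big(\ell(1-d)-\varepsilon/2\big)|T|.\tag{2}$$
The set $S$ is *closed* if there is no critical set for $S$.

A *chain* is a finite increasing sequence of subsets of $A$, beginning with $\varnothing$, in which each step is of one of two kinds. A *free step* adds one generator. A *forced step* adds all generators occurring in some critical set for the current subset. Forced steps strictly enlarge the subset, so every chain can be continued by forced steps until it ends in a closed set.

**Proposition 3.5.** *A.a.s. the following holds for both values of $\varepsilon$. If $0\le s\le\varepsilon n^a/(20\ell K)$, then every chain with at most $s$ free steps has at most $8s/\varepsilon$ forced steps. Its last set therefore has at most $9\ell Ks/\varepsilon$ elements. In particular, $\varnothing$ is closed.*

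*Proof.* Fix an integer $s$ in this range and put $t=\lfloor8s/\varepsilon\rfloor+1$ and $u=s+\ell Kt$. Then $u\le(\ell K+1)t\le n^a$. Suppose that a chain has at most $s$ free steps and $t$ forced steps, with critical sets $T_1,\dots,T_t$. These sets are nonempty and pairwise disjoint. Write $\nu_i$ and $\iota_i$ for their invariants at the moment they are used.

We describe the family $T_1,\dots,T_t$ by the following data:

- A list of $s$ generators containing those added in free steps.
- For each $i$, a list of the $\nu_i$ generators added by $T_i$.
- For each $i$, a *pattern*. This records, for every position in the words of $T_i$, the sign of the letter and either its number in the list for $T_i$ or the fact that it was present earlier. There are at most $(2\ell K+2)^{\ell j}$ patterns with $j$ words, and the pattern determines $|T_i|$, $\nu_i$ and $\iota_i$.
- For each position of the latter kind, the place of its generator in the concatenation of all the lists. There are at most $u$ places.

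The last item may refer to any of the lists. Hence all $t!$ orderings of the family have descriptions of this kind, with every pattern satisfying (2). The probability that such a family exists in $R$ is therefore at most
$$\frac{n^s}{t!}\Big(\sum n^{\nu}u^{\iota}p^{\,j}\Big)^t,$$
where the sum is over the patterns satisfying (2) and $j$ is the number of words.

We have $t!\ge(t/e)^t$ and $u^\iota/t\le(\ell K+1)\,n^{a\max\{\iota-1,0\}}$. By (2), the probability is at most
$$n^s\Big(e(\ell K+1)\sum_{j\ge1}\theta^j\Big)^t,\qquad\text{where }\theta=C(2\ell K+2)^\ell n^{-\varepsilon/2}.$$
Now $K=O((\log n)^3)$ and $n^{\varepsilon/4}\ge(\log n)^{4(\ell+1)}$. So the expression in parentheses is at most $n^{-\varepsilon/4}$, and the probability is at most $n^{s-\varepsilon t/4}$. This is $n^{-\varepsilon/4}$ for $s=0$ and at most $n^{-s}$ for $s\ge1$. The sum over $s$ tends to zero. $\square$

**Remark 3.6.** Each of the random events in this section is monotone in $R$, or is the intersection of two monotone events. They therefore also hold a.a.s. in the uniform model [11, Section 1.4]. We now assume that they all occur. The rest of the paper is deterministic.

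## 4. Diagrams and closed sets

Disc diagrams are allowed to be singular. We write $|D|$ for the number of faces of a diagram and $|\partial D|$ for its boundary length. Given $S\subseteq A$, call an edge *outer* if its label is not in $S^{\pm1}$, and call a face *outer* if it has an outer edge.

The way repeated relators are handled in the next proof is Ollivier's [18].

**Lemma 4.1.** *Let $S$ be closed and let $D$ be a reduced disc or spherical diagram with $|D|\le K$. If $D$ has $q$ outer boundary edges, then it has at most $q/\varepsilon$ outer faces.*

*Proof.* Call two outer faces adjacent if they share an outer edge, and let $\Delta$ be a connected component for this relation. Suppose that $\Delta$ has $f$ faces, and that these contain $E$ outer edges interior to $D$ and $q'$ outer edges on $\partial D$. It suffices to prove that $q'\ge\varepsilon f$.

Both sides of each of the $E$ interior edges belong to $\Delta$, and $E\ge f-1$ by connectedness. The number of sides of faces of $\Delta$ with label in $S^{\pm1}$ is $\iota=\ell f-2E-q'$.

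For $j\ge1$ let $T_j$ be the set of relators carried by at least $j$ faces of $\Delta$. We consider only the nonempty $T_j$. Then $\sum|T_j|=f$ and $\sum\iota(T_j)=\iota$. Suppose that a generator $x\notin S$ occurs in a relator $r\in T_j$, and fix one occurrence. Since $D$ is reduced, this occurrence lies on different edges in different faces carrying $r$. So $\Delta$ has at least $j$ edges labeled $x^{\pm1}$. It follows that $\sum\nu(T_j)\le E+q'$.

No $T_j$ is critical. Adding the negations of (2) gives
$$E+q'+a\max\{\iota-1,0\}>\big(\ell(1-d)-\varepsilon/2\big)f.\tag{3}$$

If $\iota=0$, the left side is $(\ell f+q')/2$. By (1) we get $q'>((\ell-2)\beta-\varepsilon)f\ge\varepsilon f$.

If $\iota\ge1$, the left side is
$$a\ell f-(2a-1)E+(1-a)q'-a\le\big(1+(\ell-2)a\big)f+(1-a)(q'-1),$$
because $a>1/2$ and $E\ge f-1$. By (1) and (3),
$$(1-a)(q'-1)>\big((\ell-2)\varepsilon-\varepsilon/2\big)f\ge\varepsilon f/2.$$
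Since $0<1-a<1/2$, again $q'>\varepsilon f$. $\square$

We need the local-to-global principle for isoperimetric inequalities, in the following form.

**Proposition 4.2** ([20, Theorem 8]). *For all $\ell$ and $B>0$ there is $K_0$ with the following property. Suppose that, over a finite presentation with relators of length $\ell$, every reduced disc diagram with at most $K_0$ faces satisfies $|D|\le B|\partial D|$. Then every reduced disc diagram satisfies $|D|\le2B|\partial D|$.*

We can now fix the constants. Take $K_0$ for $B=1/\varepsilon_0$ and put $C_0=2/\varepsilon_0$. An inequality $|D|\le C_0|\partial D|$ implies that the Cayley graph is hyperbolic, with a constant $\delta$ as in Section 2 that depends only on $\ell$ and $C_0$ [6, Theorem III.H.2.9]. For this $\delta$ put
$$\lambda=1+\ell/\varepsilon,\qquad\kappa=92\lambda^2(\delta+2),\qquad N=\lceil\lambda(2\kappa+2\delta+1)\rceil,\qquad\sigma=92(2N)^2(\delta+2)+1.$$
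Then $N=O(\varepsilon^{-3})$ and $\sigma=O(\varepsilon^{-6})$. None of these quantities depends on $C_1$. We choose $C_1$ so that
$$K\ge\max\{K_0,\ C_0\ell+1,\ 8C_0N\}\qquad\text{whenever }0<\varepsilon\le\varepsilon_0.$$

Lemma 4.1 for the closed set $\varnothing$ recovers the following known facts [3].

**Proposition 4.3.** *Every reduced disc diagram satisfies $|D|\le C_0|\partial D|$, and the Cayley graph of $G$ is $\delta$-hyperbolic. The presentation complex $X$ of $G$ is aspherical.*

*Proof.* Apply Lemma 4.1 with $S=\varnothing$ and $\varepsilon=\varepsilon_0$, and then Proposition 4.2. Removing a face from a reduced spherical diagram leaves a reduced disc diagram with boundary length $\ell$. So the spherical diagram has at most $C_0\ell+1\le K$ faces, and Lemma 4.1 shows that it does not exist. In view of Lemma 3.1(1), $X$ is diagrammatically reducible, and hence aspherical [7]. $\square$

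**Proposition 4.4.** *Let $S$ be closed. Then the natural map from $P=\langle S\mid R_S\rangle$ to $G$ is injective. The word length in $P$ satisfies $|g|_S\le2N|g|$, and $P$ is $\sigma$-quasiconvex in $G$.*

*Proof.* For a word $w$ we write $\|w\|$ for its number of letters and $|w|$ for the length of the element of $G$ that it represents.

**Claim.** If $w$ is a geodesic word of $P$ with $\|w\|\le4N$, then $\|w\|\le\lambda|w|$.

Let $v$ be a geodesic word of $G$ equal to $w$ in $G$. Consider all pairs $(w',D)$ in which $w'$ is a word in $S^{\pm1}$ equal to $w$ in $P$, and $D$ is a disc diagram with boundary label $w'v^{-1}$. Choose a pair with $|D|$ minimal and then with $\|w'\|$ minimal. Then $D$ is reduced. Comparison with the case $w'=w$ gives $|D|\le8C_0N\le K$. By Lemma 4.1, $D$ has at most $\|v\|/\varepsilon$ outer faces.

Consider an edge of the boundary path $w'$. It does not lie on a non-outer face, since otherwise we could remove the edge and the face without changing the value of $w'$ in $P$.

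If the edge lies on no face, the boundary traverses it twice. Suppose that both traversals belong to $w'$. The part of $w'$ between them then bounds a subdiagram with no outer boundary edges. By Lemma 4.1 this subdiagram has no outer faces, so its boundary label is trivial in $P$. Cutting it off together with the edge contradicts the choice of $(w',D)$.

Thus every edge of $w'$ lies on an outer face or is matched with an edge of $v$. Hence $\|w\|\le\|w'\|\le\ell\|v\|/\varepsilon+\|v\|=\lambda|w|$, and the Claim is proved.

Now let $w$ be any geodesic word of $P$. If $\|w\|<N$, the Claim gives $\|w\|\le2N|w|$. Otherwise cut $w$ into $r$ blocks with lengths in $[N,2N)$, and let $x_0,\dots,x_r\in G$ be the division points. By the Claim, consecutive points are at distance at least $N/\lambda\ge2\kappa+2\delta+1$. The Claim and Proposition 2.4, applied to two consecutive blocks, give $(x_{i-1}\cdot x_{i+1})_{x_i}\le\kappa$. By Lemma 2.5(1), $|w|\ge r\ge\|w\|/(2N)$.

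This proves injectivity and the length estimate. Quasiconvexity follows from Proposition 2.4. $\square$

**Lemma 4.5.** *There is a constant $\tau_0>0$ such that $\tau(g)\ge\tau_0$ for every $g\neq1$ in $G$.*

*Proof.* By Lemma 2.5(2) we may assume that $g$ is represented by a word $w$ with at most $6\delta+2$ letters. Take $\varepsilon=\varepsilon_0$. Add the generators of $w$ to $\varnothing$ by free steps, and continue by forced steps to a closed set $S$. By Proposition 3.5 the size of $S$ is bounded by a constant. By Lemma 3.1(2) the group $\langle S\mid R_S\rangle$ is free, so $w$ has positive stable length in it with respect to $S$.

Up to renaming the generators, the pair consisting of this presentation and the word $w$ belongs to a finite list that does not depend on $n$. So these stable lengths have a positive lower bound. Proposition 4.4 transfers the bound to $G$. $\square$

## 5. The main result about subgroups of small rank

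Our main technical statement covers both values of $\varepsilon$.

**Proposition 5.1.** *There is a constant $C_2$ such that the following holds with $Q=C_2\varepsilon^{-10}$. Let $1\le k\le n^a/Q$ and let $H\le G$ be $k$-generated. Then there is a closed set $S$ with $|S|\le Qk$ such that $H$ is the free product of a free group and finitely many subgroups conjugate into $\langle S\rangle$.*

*Proof.* Put
$$J=\lfloor(2\sigma+8\delta)/\tau_0\rfloor+1,\qquad M=\lceil\sigma\rceil+6\delta J+3\delta,\qquad L=2M+20\delta.$$
All three numbers are $O(\varepsilon^{-6})$. Let $\Gamma$ be a minimal graph for $H$. It stays fixed throughout the proof.

*Choice of $S$.* Given a closed set $S$, write $P=\langle S\rangle$, and call an edge $e$ of $\Gamma$ *long* if $\operatorname{dist}(P,\mu(e)P)>L$. Start with $S=\varnothing$. Suppose that some edge $e$ is not long and $\mu(e)\notin P$. Then the double coset $P\mu(e)P$ contains an element of length at most $L$. Add the generators in a geodesic word for it by free steps, and continue by forced steps to a closed set. From then on $\mu(e)\in P$.

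This happens at most once for each edge. By Lemma 2.3 the resulting chain has at most $3kL$ free steps. Since $KL/\varepsilon=O(\varepsilon^{-10})$, Proposition 3.5 applies for a suitable $C_2$ and gives $|S|\le Qk$. We have obtained a closed set $S$ such that every edge of $\Gamma$ is long or has its label in $P$. By Proposition 4.4 all left cosets of $P$ are $\sigma$-quasiconvex.

*The splitting.* Delete the open long edges from $\Gamma$. The remaining components represent subgroups $H_1,\dots,H_t$ of $P$. The fundamental group of $\Gamma$ is the free product of the fundamental groups of these components and a free group $F$. So the labeling induces an epimorphism
$$\phi:H_1*\dots*H_t*F\longrightarrow H$$
whose restriction to each $H_i$ is a conjugation in $G$. We show that $\phi$ is injective.

Consider a nontrivial element of the free product that is not conjugate into any $H_i$. Represent its conjugacy class by a closed path with as few long edges as possible. This path has the form
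$$e_1c_1e_2c_2\cdots e_rc_r,\qquad r\ge1,$$
where the $e_i$ are long edges, the paths $c_i$ contain no long edges, and
$$\mu(c_i)\ne1\quad\text{whenever }e_{i+1}=\bar e_i.\tag{4}$$
Here indices are taken modulo $r$. Let $g$ be the label of the path. We must show that $g\neq1$.

Extend the path periodically and lift it to the Cayley graph. For each $i\in\mathbb Z$ the edge $e_i$ lifts to a geodesic $\gamma_i$ from a vertex $g_i$ to $g_i'=g_i\mu(e_i)$, and $g_{i+1}=g_i'\mu(c_i)$. Since $\mu(c_i)\in P$, we may put $Y_i=g_i'P=g_{i+1}P$. We have $\operatorname{dist}(Y_{i-1},Y_i)>L$.

Let $x_i$ be the first vertex of $\gamma_i$ at distance $M$ from $Y_{i-1}$, and let $y_i$ be the last vertex at distance $M$ from $Y_i$. The segment $[g_i,x_i]$ stays within $M$ of $Y_{i-1}$, and $[y_i,g_i']$ stays within $M$ of $Y_i$. So these segments are disjoint, $x_i$ precedes $y_i$, and $\operatorname{dist}(x_i,y_i)>20\delta$. Let $m_i$ be the midpoint of $[x_i,y_i]$.

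**Claim.** A geodesic $[m_i,m_{i+1}]$ passes within $2\delta$ of $y_i$ and within $2\delta$ of $x_{i+1}$.

Reversing the path interchanges the two assertions, so we prove the first. Consider the quadrilateral with vertices $m_i,g_i',g_{i+1},m_{i+1}$. The point $y_i$ lies on its first side and is therefore within $2\delta$ of another side. The side $[g_i',g_{i+1}]$ stays within $\sigma$ of $Y_i$, and $M>\sigma+2\delta$, so this side is excluded. It remains to exclude a point $z\in[g_{i+1},m_{i+1}]\subseteq\gamma_{i+1}$ with $\operatorname{dist}(y_i,z)\le2\delta$.

Suppose first that $e_{i+1}\ne\bar e_i$. Let $z'$ be the last vertex of the Cayley graph on $[g_{i+1},z]$, and subdivide $\Gamma$ at the points corresponding to $y_i$ and $z'$. Let $s$ be the part of $e_i$ after $y_i$. Let $\pi$ be the path $c_i$ followed by the part of $e_{i+1}$ before $z'$. Then $\pi$ uses neither $s$ nor $\bar s$. This holds even if $e_{i+1}=e_i$, since $z'$ does not come after the marked midpoint of that edge, whereas $s$ begins after it. But
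$$|\mu(s\pi)|\le2\delta+1<M\le|\mu(s)|,$$
which contradicts Lemma 2.3.

Suppose now that $e_{i+1}=\bar e_i$. By (4) the element $h=g_i'\mu(c_i)(g_i')^{-1}$ is nontrivial. It preserves $Y_i$ and maps the reverse of $\gamma_i$ onto $\gamma_{i+1}$. So $z=hz_0$ for some $z_0\in\gamma_i$, and
$$|\operatorname{dist}(z_0,Y_i)-M|=|\operatorname{dist}(z,Y_i)-\operatorname{dist}(y_i,Y_i)|\le2\delta.$$
As $M>\sigma+3\delta$, Lemma 2.6(1) gives $\operatorname{dist}(z_0,y_i)\le4\delta$. Hence $\operatorname{dist}(y_i,hy_i)\le6\delta$. Lemmas 4.5 and 2.6(2) now give
$$M=\operatorname{dist}(y_i,Y_i)\le6\delta J+\sigma+2\delta,$$
contrary to the choice of $M$. This proves the Claim.

By the Claim, $(m_i\cdot m_{i+1})_{y_i}\le2\delta$. Since $\operatorname{dist}(m_i,y_i)>10\delta$, we get $(y_i\cdot m_{i+1})_{m_i}>8\delta$. In particular $\operatorname{dist}(m_i,m_{i+1})>8\delta$. In the same way $(x_i\cdot m_{i-1})_{m_i}>8\delta$. Using the hyperbolic inequality twice,
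$$0=(x_i\cdot y_i)_{m_i}\ge\min\{8\delta,\ (m_{i-1}\cdot m_{i+1})_{m_i}\}-2\delta,$$
so $(m_{i-1}\cdot m_{i+1})_{m_i}\le2\delta$. Lemma 2.5(1), with $2\delta$ in place of $\kappa$, shows that $m_r\ne m_0$. A conjugate of $g$ maps $m_0$ to $m_r$. Thus $g\ne1$ and $\phi$ is an isomorphism. $\square$

*Proof of Theorem C.* Apply Proposition 5.1 with $\varepsilon=\varepsilon_1$. Then $n^a=n^\alpha/(\log n)^{16(\ell+1)}$ and $Q\le(\log n)^{11}$, so we may take $C=16\ell+27$. Part (1) is Proposition 4.4. $\square$

## 6. Generating sets and free subgroups

*Proof of Theorem A.* The upper bound is Lemma 3.3. For the remaining assertions let $H$ be generated by at most $n^\alpha/(\log n)^C$ elements, and let $S$ be given by Theorem C. Then $|S|\le n^\alpha$. By Lemma 3.2,
$$|R_S|\le Cn^{\alpha+\ell d-1}=o(n^{\ell d}).$$
On the other hand $X$ is aspherical, so
$$\dim H_2(G;\mathbb Q)\ge|R|-n\ge n^{\ell d}/C-n>|R_S|.$$

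The group $H_2(H;\mathbb Q)$ is the direct sum of the second homology groups of the free factors of $H$, and inner automorphisms act trivially on homology. Hence its image in $H_2(G;\mathbb Q)$ lies in the image of $H_2(\langle S\rangle;\mathbb Q)$. The latter has dimension at most $|R_S|$, because $\langle S\rangle$ has a presentation with $|R_S|$ relators. So $H_2(H;\mathbb Q)\to H_2(G;\mathbb Q)$ is not onto. For a subgroup of finite index this map is onto, by the transfer. Therefore $H$ has infinite index. $\square$

For Theorem B we need the hypergraph Moore bound, which was conjectured by Feige and proved independently in [5, 21]. An *even cover* in a hypergraph is a nonempty set of edges that covers each vertex an even number of times.

**Proposition 6.1** ([5, Theorem 1.2], [21, Theorem 1.1]). *For every $\ell\ge3$ there is $B$ such that the following holds for $B\le r\le n/B$. Every $\ell$-uniform hypergraph with $n$ vertices and at least $Bn(n/r)^{\ell/2-1}$ edges has an even cover with at most $Br\log n$ edges.*

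The earlier theorem of Hsieh, Kothari and Mohanty [10] could be used instead, at the cost of an extra factor $(\log n)^{2/(\ell-2)}$ in Theorem B(2).

*Proof of Theorem B.* (1) Apply Proposition 5.1 with $\varepsilon=\varepsilon_0$. Now $Q$ is a constant and $a\ge\beta+(1-\beta)/4>\beta$. Let $c$ be as in Lemma 3.1 and let $H$ be $k$-generated, with $k\le cn^\beta/Q$. The proposition gives a closed set $S$ with $|S|\le cn^\beta$. By Proposition 4.4 and Lemma 3.1(2), the subgroup $\langle S\rangle$ is free. So $H$ is a free product of free groups, and is free.

(2) To each relator with $\ell$ distinct generators assign the set of these generators. By Lemmas 3.1(1) and 3.2 we obtain an $\ell$-uniform hypergraph on $A$ with at least $n^{\ell d}/C$ edges. By the last identity in (1), Proposition 6.1 applies with $r$ a sufficiently large constant multiple of $n^\beta$. It gives a nonempty set $T$ of at most $Cn^\beta\log n$ relators in which every generator occurs an even number of times.

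The sum of the corresponding $2$-cells is a nonzero class $z\in H_2(X;\mathbb F_2)$. Let $U$ be the set of generators occurring in $T$, so that $|U|\le\ell|T|$, and put $H=\langle U\rangle$. The subcomplex of $X$ formed by $U$ and $T$ lifts to the covering space corresponding to $H$. This covering space is aspherical, so $z$ lies in the image of $H_2(H;\mathbb F_2)$. Hence $H_2(H;\mathbb F_2)\neq0$ and $H$ is not free. $\square$

*Proof of Corollary D.* Theorems A and B give $\operatorname{rk}(G)=n^{\alpha+o(1)}$ and $\operatorname{fr}(G)=n^{\beta+o(1)}$. Proposition 4.3 and Lemma 3.2 give $\chi(G)=1-n+|R|=n^{\ell d+o(1)}$. This proves both limits. The first determines $\alpha$, and the second then determines $\ell d$. Finally, the first identity in (1) gives $\ell=(\ell d+1-2\alpha)/(1-\alpha)$. $\square$
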